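# A short proof of the classification of cancellable semigroup and epigroup varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shaprynskiĭ, Skokov and Vernikov determined the cancellable elements of the lattices of semigroup varieties and of epigroup varieties. We give one elementary, self-contained proof of both classifications. It needs no results on modular elements, subgroup lattices or normal forms for varieties of finite degree. It also shows that cancellability can be tested on nilpotent varieties alone.

## 1. Introduction

An element $x$ of a lattice is *cancellable* if $x\vee y=x\vee z$ and $x\wedge y=x\wedge z$ imply $y=z$. Let $\mathbb{SEM}$ and $\mathbb{EPI}$ be the lattices of semigroup varieties and of epigroup varieties. Write $\mathbf T$, $\mathbf{SL}$ and $\mathbf{SEM}$ for the trivial variety, the variety of semilattices and the variety of all semigroups.

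A *permutational identity of length $m$* is an identity $x_1\cdots x_m\approx x_{\pi(1)}\cdots x_{\pi(m)}$, where the $x_i$ are distinct letters and $\pi$ is a non-trivial permutation. For $2\le m\le n\le\infty$, let $\mathbf X_{m,n}$ be defined by

- $x^2y\approx xyx\approx yx^2\approx0$;
- all permutational identities of length $m$, if $m<\infty$;
- $x_1\cdots x_n\approx0$, if $n<\infty$.

Let $\mathbf Y_{m,n}$ be its subvariety defined by $x^2\approx0$. A variety is *nilpotent* if it satisfies $x_1\cdots x_r\approx0$ for some $r$.

**Theorem.** *For a variety $\mathbf V$ in $\mathbb{SEM}$ or in $\mathbb{EPI}$, the following are equivalent.*

**(a)** *$\mathbf V$ is cancellable in that lattice.*

**(b)** *For all nilpotent varieties $\mathbf U,\mathbf W$, the equalities $\mathbf V\vee\mathbf U=\mathbf V\vee\mathbf W$ and $\mathbf V\wedge\mathbf U=\mathbf V\wedge\mathbf W$ imply $\mathbf U=\mathbf W$.*

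**(c)** *Either $\mathbf V=\mathbf{SEM}$ (in the semigroup case only), or $\mathbf V=\mathbf M\vee\mathbf N$, where $\mathbf M\in\{\mathbf T,\mathbf{SL}\}$ and $\mathbf N$ is $\mathbf T$, $\mathbf X_{m,n}$ or $\mathbf Y_{m,n}$ with $2\le m\le n\le\infty$.*

### Previous work

The equivalence of (a) and (c) is due to Shaprynskiĭ, Skokov and Vernikov [9, Theorems 1.1 and 1.2]. The commutative case had been settled in [1, 10]. To my knowledge, [9] contains the only previous proof.

Its necessity part uses the theorem that a proper modular variety has the form $\mathbf M\vee\mathbf N$ with $\mathbf N$ a nil-variety. This is due to Ježek and McKenzie [4], with a simpler proof in [6] and an epigroup version in [8]. It also uses Ježek's classification of the modular subgroups of symmetric groups [3] and the subgroup lattice of $S_4$. The recent work [7] on modular varieties relies on the same results.

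Its sufficiency part uses the neutrality of $\mathbf{SL}$ [8, 12] and the case-by-case computations of [1, 10]. These computations rest on normal forms for identities of varieties of finite degree [2, 11].

### What is new

The proof below uses none of these results.

- For necessity, one lemma about nilpotent test varieties applies directly to an arbitrary $\mathbf V$. It yields the decomposition $\mathbf M\vee\mathbf N$, the identities $x^2y\approx xyx\approx yx^2\approx0$ of $\mathbf N$, and the permutational identities.
- For sufficiency, an argument with local units replaces the normal forms and the computations with them. It treats semigroups and epigroups together.

Condition (b) appears to be new. It shows that in every sublattice containing all nilpotent varieties, the cancellable elements are exactly the members that satisfy (c). Examples are the lattices of periodic and of locally finite varieties.

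Some ideas are borrowed. Test varieties like those of Lemma 3 occur in [6, 7, 9], and a descent on word length occurs in [9, Section 3]. Lemma 2 is an equational substitute for the neutrality of $\mathbf{SL}$. Lemma 5 is due to Sapir and Sukhanov [5, Lemma 1]. All are proved here.

## 2. Preliminaries

An *epigroup* is a semigroup in which each element $a$ has a power in a subgroup. It carries the unary operation of *pseudoinversion*: $\bar a$ is the unique element such that

$$a\bar a=\bar aa,\qquad \bar a=a\bar a^{2},\qquad a^r=a^{r+1}\bar a\ \text{ for some }r\ge1. \tag{1}$$

Thus $a\bar a$ is idempotent, homomorphic images of epigroups are epigroups, and semigroup homomorphisms between epigroups preserve pseudoinversion. Also

$$\bar a=a^j\bar a^{\,j+1}=\bar a^{\,j+1}a^j\qquad(j\ge1). \tag{2}$$

Let $F$ be the free semigroup (for $\mathbb{SEM}$) or the free unary semigroup (for $\mathbb{EPI}$) on a countably infinite alphabet. Its elements are *terms*, and terms without bars are *words*. In the semigroup case, all remarks about non-words can be skipped.

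The *content* $\operatorname{con}(u)$ is the set of letters of $u$. The length $|u|$ is taken to be $\infty$ if $u$ is not a word. A word is *linear* if no letter repeats. A *renaming* is a substitution that permutes the alphabet. An *instance* of $u$ is a term $a\varphi(u)b$, where $\varphi$ is a substitution and $a,b$ are possibly empty terms. An instance of an identity uses the same $a,\varphi,b$ on both sides.

The *theory* of a variety is its set of identities, a fully invariant congruence on $F$. Joins of varieties correspond to intersections of theories. Meets correspond to joins of theories as equivalence relations. The theory of $\mathbf{SL}$ is

$$\sigma=\{(u,v):\operatorname{con}(u)=\operatorname{con}(v)\}.$$

Let $D$ be the set of all terms other than linear words and squares of letters. For $\mathbf N=\mathbf X_{m,n}$, let $Z$ consist of $D$ and all terms of length at least $n$. For $\mathbf N=\mathbf Y_{m,n}$, add the squares of letters. For $\mathbf N=\mathbf T$, put $Z=F$. The theory $\nu$ of $\mathbf N$ is given by

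$$u\mathrel\nu v\iff u=v,\ \text{ or }\ u,v\in Z,\ \text{ or }\ u\approx v\text{ is permutational of length}\ge m. \tag{3}$$

Indeed, these identities follow from the defining ones: each word in $D$ is an instance of $x^2y$, $xyx$ or $yx^2$, pseudoinverses vanish in nil-semigroups, and adjacent transpositions generate all permutations. Conversely, the right side of (3) defines a fully invariant congruence. This is because $Z$ is closed under instances, and a non-trivial instance of a permutational identity either has both sides in $D$ or is permutational and at least as long.

For a theory $\beta$, let $D_\beta$ be the set of terms that are $\beta$-related to a term of $D$ *with the same content*.

**Lemma 1.** *Every non-trivial identity in $\beta$ is permutational or has both sides in $D_\beta$. Hence $D_\beta$ is the union of the $\beta$-classes that meet $D$.*

*Proof.* Let $u\mathrel\beta v$ and $u\ne v$. Suppose that one side, say $v$, has letters missing from the other. Substituting $u^3$ for these letters shows that $u\in D_\beta$. Substituting $v^3$ shows that $v\in D_\beta$.

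Now let the contents be equal. If one side is in $D$, both are in $D_\beta$. Otherwise the identity is permutational, or its sides are $x$ and $x^2$, which are then related to $x^3$. ∎

**Lemma 2.** *If $\beta,\gamma$ are theories with $\beta\cap\sigma\subseteq\gamma$ and $\gamma\not\subseteq\sigma$, then $\beta\subseteq\gamma$.*

*Proof.* Take an identity in $\gamma$ in which a letter $y$ occurs on one side only, and replace all other letters by $x$. This gives a term $g(x,y)$ containing $y$ such that the $\gamma$-class of $g(a,b)$ does not depend on $b$.

Let $u\mathrel\beta v$. We claim that $u$ is $(\beta\cap\gamma)$-related to a term with content $\operatorname{con}(uv)$. This is trivial if $\operatorname{con}(v)\subseteq\operatorname{con}(u)$. Otherwise, let $v_b$ result from $v$ by substituting $g(u,b)$ for each letter outside $\operatorname{con}(u)$. Then $u\mathrel\beta v_b$ for all $b$. Since $\operatorname{con}(v_u)=\operatorname{con}(u)$, we get $u\mathrel\gamma v_u\mathrel\gamma v_{uv}$. So $v_{uv}$ is the required term.

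The same claim holds for $v$. The two resulting terms are related by $\beta\cap\sigma\subseteq\gamma$, so $u\mathrel\gamma v$. ∎

## 3. Necessity

Clearly (a) implies (b). Let $\mathbf V\ne\mathbf{SEM}$ satisfy (b), and let $\alpha$ be its theory. We prove (c).

Call a finite set $Q$ of words *flat* if its words have the same content and none is an instance of a shorter one. Call a pair $(u,v)$ of distinct words of $Q$ *admissible* if either $v$ is not a renaming of $u$, or $v$ is obtained from $u$ by interchanging two letters.

**Lemma 3.** *Let $Q$ be flat, and let $(u,v)\notin\alpha$ be an admissible pair in $Q$.*

1. *If $(u',v')$ is an admissible pair in $Q$ with $u\mathrel\alpha u'$ and $v\mathrel\alpha v'$, then some renaming maps $\{u,v\}$ onto $\{u',v'\}$.*
2. *The words $u$ and $v$ are not both $\alpha$-related to non-words.*

*Proof.* Let $I$ be the set of terms that have no instance in $Q$. It is closed under instances, and it contains all non-words and all sufficiently long words. So the equivalence $\rho$ whose only non-singleton class is $I$ is the theory of a nilpotent variety.

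Consider the sets $\{\varphi(u),\varphi(v)\}$, where $\varphi$ is a renaming. They are disjoint from $I$. Either member determines $\varphi$ on $\operatorname{con}(u)$, so by admissibility any two of these sets are equal or disjoint. Let $\theta$ be the equivalence whose non-singleton classes are these sets and $I$.

Suppose that $w\in Q$ and $a\varphi(w)b\notin I$, where $\varphi$ is any substitution. Then $a\varphi(w)b$ has an instance in $Q$, which by flatness has the same length and content as $w$. Hence $a,b$ are empty and $\varphi$ acts on $\operatorname{con}(w)$ as a renaming. So every instance of $u\approx v$ lies in $\theta$, and $\theta$ is also the theory of a nilpotent variety.

Since $\alpha$ contains no renaming of $(u,v)$, we have $\alpha\cap\theta=\alpha\cap\rho$.

For part 1, build $\theta'$ from $(u',v')$ in the same way. Since $(u',v')\notin\alpha$, we have $\alpha\cap\theta'=\alpha\cap\rho=\alpha\cap\theta$. The identities $u\approx v$ and $u'\approx v'$ are equivalent modulo $\alpha$, so $\alpha\vee\theta'=\alpha\vee\theta$. By (b), $\theta'=\theta$, which is the assertion.

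If part 2 failed, then $(u,v)\in\alpha\vee\rho$, so $\alpha\vee\theta=\alpha\vee\rho$. By (b), $\theta=\rho$, which is false. ∎

**Lemma 4.** *Let $Q$ be flat with content $\{x,y\}$. If two distinct words of $Q$ are $\alpha$-related, then all words of $Q$ are.*

*Proof.* Every pair of distinct words of $Q$ is admissible. Suppose that $u,u',v\in Q$, $u\ne u'$, $u\mathrel\alpha u'$ and $(u,v)\notin\alpha$. By Lemma 3, a renaming $\varphi$ maps $\{u,v\}$ onto $\{u',v\}$. It must interchange $x$ and $y$, so it does not fix $v$. Thus $\varphi(u)=v$ and $u'=\varphi(v)=u$, a contradiction. ∎

Let $B_r$ be the flat set of all words of length $r$ with content $\{x,y\}$.

**Step 1. For all large $r$, the set $B_r$ lies in one $\alpha$-class.**

It suffices to find two distinct $\alpha$-related words in some $B_r$. We can then multiply them by powers of $x$ and apply Lemma 4.

In the semigroup case, $\alpha$ contains a non-trivial identity. Substituting $x^iy$ for the $i$-th letter gives a non-trivial identity $s\approx t$ whose sides have content $\{x,y\}$, say with $|s|\le|t|$. Then $sxt\mathrel\alpha txs$ and $syt\mathrel\alpha tys$. One of these identities is non-trivial. Otherwise either $s=t$, or the letter of $t$ in position $|s|+1$ is both $x$ and $y$.

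In the epigroup case, apply (1) to a free generator in $\mathbf V$. This gives $x^r\mathrel\alpha x^{r+1}\bar x$ for some $r$. So $x^ry$ and $yx^r$ are both related to non-words, and part 2 of Lemma 3 gives $x^ry\mathrel\alpha yx^r$.

**Step 2. All words of length at least 3 with content $\{x,y\}$ are $\alpha$-related.**

We use downward induction. Let $r\ge3$, and suppose that $B_{r+1}$ lies in one class. The set

$$\{\,x^{r-1}y,\quad xyx^{r-2}x,\quad xyx^{r-2}y\,\}$$

is flat. Indeed, an instance of $x^{r-1}y$ of length $r+1$ must replace $x$ by a letter, because $2(r-1)+1>r+1$. It therefore has $r-1$ equal consecutive letters before its last letter, and $xyx^{r-2}$ has no such factor.

By Lemma 4, $x^{r-1}y$ lies in the class of $B_{r+1}$. By symmetry, so does $y^{r-1}x$. By Lemma 4 again, so does all of $B_r$.

**Step 3. Terms of $D$ with equal content are $\alpha$-related.**

By Step 2, $\mathbf V$ satisfies

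$$x^2y\approx xyx\approx yx^2\approx(x^2y)^2\approx x^2y^2\approx(xy)^2.$$

Hence it satisfies $x^3\approx x^4$ and, in the epigroup case, $\bar x\approx x^3$. So we need only consider words $w\in D$.

The first two identities turn $w$ into $x^2t$, with $x$ a letter and $t$ a non-empty word. Hence $w\mathrel\alpha w^2\mathrel\alpha w^4$. By $(xy)^2\approx x^2y^2$, the word $w^4$ is related to the product of the fourth powers of the letters of $w$. These powers are commuting idempotents modulo $\alpha$, so the class of $w$ depends only on its content.

**Step 4. If $\alpha$ contains one permutational identity of length $k$, it contains all of them.**

Let $u=x_1\cdots x_k$, and let $H$ be the group of permutations $h$ of its letters such that $h(u)\mathrel\alpha u$. Let $h\in H$, and let $\tau\notin H$ be a transposition. Apply Lemma 3 to the pairs $(u,\tau(u))$ and $(h(u),\tau h(u))$ in the flat set of all rearrangements of $u$. We obtain a permutation $g$ with $\{g,g\tau\}=\{h,\tau h\}$. Whether $g=h$ or $g=\tau h$, this gives $h\tau=\tau h$.

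Thus $H$ preserves $\{a,b\}$ whenever $(a\,b)\notin H$. If $H$ is not the full symmetric group, there is such a transposition $(a\,b)$. For any third letter $c$, the transposition $(a\,c)$ does not preserve $\{a,b\}$, so it is not in $H$. Then $H$ also preserves $\{a,c\}$, and so fixes $a$, $b$ and $c$. Hence $H$ is trivial. (For $k=2$ this is immediate.)

**Step 5. Identification of $\mathbf V$.**

Put $\mathbf N=\mathbf V\wedge\mathbf X_{\infty,\infty}$ and $Z=D_\alpha$. By (3) and Lemma 1, the theory of $\mathbf N$ is $\nu=\alpha\cup(Z\times Z)$, and $Z$ is the set of terms equal to $0$ in $\mathbf N$. Step 3 gives

$$\nu\cap\sigma\subseteq\alpha\subseteq\nu.$$

If $\alpha\subseteq\sigma$, then $\mathbf V=\mathbf{SL}\vee\mathbf N$. Otherwise Lemma 2 gives $\mathbf V=\mathbf N$.

Let $n$ be the least length of a linear word in $Z$, and let $m$ be the least length of a permutational identity in $\nu$, with $\min\varnothing=\infty$. If $n=1$, then $\mathbf N=\mathbf T$. Otherwise $2\le m\le n$, and $Z$ consists of $D$, the terms of length at least $n$, and possibly the squares of letters.

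All permutational identities of length $m$ hold in $\mathbf N$. This is clear if $m=n$ and follows from Step 4 if $m<n$. By Lemma 1, every non-trivial identity of $\mathbf N$ is permutational or has both sides in $Z$. So $\nu$ is given by (3), and $\mathbf N$ is $\mathbf X_{m,n}$ or $\mathbf Y_{m,n}$. This proves (c).

## 4. Sufficiency

**Lemma 5.** *Let $z$ be a word with content $\{x_1,\dots,x_k\}$ and $|z|>k$. A nil-semigroup satisfying $x_1\cdots x_k\approx z$ satisfies $x_1\cdots x_k\approx0$.*

*Proof.* Suppose not. Choose a subset $A$ of least size such that some word of length $k$ over $A$ has non-zero value, and fix $a\in A$. By minimality, every factor of length $k$ of a non-zero word over $A$ contains $a$. The identity lengthens every word of length at least $k$, so there is a non-zero word $pq$ over $A$ with $|p|,|q|\ge3k$.

We claim that any such $pq$ has the same value as a word $paq'$ over $A$ with $|q'|\ge|q|$. Repeating this gives non-zero words beginning with $pa^r$ for every $r$. That is impossible, since a power of $a$ is zero.

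To prove the claim, write $z=x_1\cdots x_i\,x_j\cdots$ with $0\le i\le k$ and $j\ne i+1$. Each of $p,q$ contains an occurrence of $a$ with at least $k$ of its letters on either side. We can therefore choose consecutive non-empty factors $w_1,\dots,w_k$ of $pq$ such that

- $w_1\cdots w_i$ is a suffix of $p$, and $w_{i+1}\cdots w_k$ is a prefix of $q$;
- $w_j$ begins with $a$.

Indeed, if $j\le i$, use the occurrence in $p$ and stretch $w_j$ as needed. If $j\ge i+2$, use the occurrence in $q$ and stretch $w_{j-1}$. All other factors are single letters. Replacing $w_1\cdots w_k$ by $z(w_1,\dots,w_k)$ gives a longer word that begins with $pa$. ∎

The next lemma is the core of the sufficiency proof.

**Lemma 6.** *Let theories $\beta,\gamma$ agree on pairs of terms of $D$ with equal content. Suppose that $u\mathrel\beta v$ and $u\mathrel\gamma w$, where $v,w\in D$ and $u,v,w$ have the same content. Then $u\mathrel\beta w$.*

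*Proof.* If $u\in D$, this is the hypothesis.

Suppose that $u$ is $x$ or $x^2$. Using (2), any term of $D$ in the letter $x$ can be made to begin, or to end, with $x^3$. So $u\mathrel\beta v\mathrel\beta ua$ and $w\mathrel\beta bu$ for some terms $a,b$ in $x$. It follows that $u\mathrel\beta ua^2$ and $w\mathrel\beta wa^2$. The terms $ua^2,wa^2\in D$ are $\gamma$-related, hence $\beta$-related. So $u\mathrel\beta w$.

It remains to treat a linear word $u$ of length at least 2. Write

$$u=pu_0q,\qquad v=pv_0q,\qquad w=pw_0q,$$

where $p,q$ are possibly empty words sharing no letter with $u_0,v_0,w_0$, and $|pq|$ is maximal. Then $u_0,v_0,w_0$ have the same content $A$, and $v_0,w_0$ are longer than $u_0$.

On the set $F_A$ of terms over $A$, define

$$s\equiv_\beta t\iff psq\mathrel\beta ptq,$$

and define $\equiv_\gamma$ likewise. Both relations are preserved by substitutions in $F_A$. They are also semigroup congruences. To multiply on the left by $a$, substitute $ya$ for the last letter $y$ of $p$, or simply multiply if $p$ is empty. Right multiplication is dual.

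Let $S=F_A/{\equiv_\beta}$. We must prove that $u_0=w_0$ in $S$. In the epigroup case, $S$ is a homomorphic image of the epigroup $F_A/\beta$, so it is an epigroup and the quotient map preserves bars. In both cases $S$ satisfies $u_0\approx v_0$, which in the semigroup case makes it periodic. So each element of $S$ has a power in the ideal $K=SES$, where $E$ is the set of idempotents.

Let $s\approx t$ be an instance of $u_0\approx w_0$ over $A$ with $|s|>|u_0|$. Then $s\equiv_\gamma t$, and $psq,ptq$ are terms of $D$ with equal content. Hence $s=t$ in $S$. In particular,

$$u_0a=w_0a\quad\text{and}\quad au_0=aw_0\qquad\text{for all }a\in S, \tag{4}$$

$$u_0\approx w_0\text{ holds whenever some letter of }A\text{ is given a value in }S^2. \tag{5}$$

*Claim 1: $u_0,w_0\in K$.* Every value of a non-word lies in $K$, since $\bar a=\bar a(a\bar a)$. So it suffices to show that $S^{|A|}\subseteq K$. If $v_0$ is not a word, this follows from $u_0\approx v_0$. If it is a word, apply Lemma 5 to the nil-semigroup $S/K$.

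*Claim 2: $g\in Sg\cap gS$ for every $g\in K$.* By left–right symmetry, it suffices to prove $g\in Sg$. Write $g=cd$ with $c=ce$ for some $e\in E$. We show that $c\in Sc$.

Let $x$ be the first letter of $u_0$. By maximality of $|pq|$, one of $v_0,w_0$ contains $x$ in a non-initial position or under a bar. Using $\bar a=\bar a^2a$ if necessary, write that term as $sxt$, with $s$ non-empty and $t$ possibly empty.

Give $x$ the value $c=ce\in S^2$, and give all other letters the value $e$. Then $u_0$ takes the value $c$. By $u_0\approx v_0$ or by (5), we get $c=s'ct'$, where $s',t'$ are the values of $s,t$. The set $\{e\}\cup S^1c$ contains $c$ and $e$, and it is closed under multiplication and, by (2), under pseudoinversion. So $t'$ is empty or lies in this set. Thus $ct'\in S^1c$ and $c\in Sc$, proving Claim 2.

By the two claims, $u_0=u_0a$ and $w_0=bw_0$ for some $a,b\in S$. Now (4) gives

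$$u_0=u_0a=w_0a=bw_0a=bu_0a=bu_0=bw_0=w_0.\qquad∎$$

**Proof that (c) implies (a).** The top element $\mathbf{SEM}$ is cancellable. So let $\mathbf V=\mathbf M\vee\mathbf N$, with $\nu$ and $Z$ as in (3). The theory $\alpha$ of $\mathbf V$ is $\nu$ or $\nu\cap\sigma$. Let $\beta,\gamma$ be theories with $\alpha\cap\beta=\alpha\cap\gamma$ and $\alpha\vee\beta=\alpha\vee\gamma$. In both cases,

$$\nu\cap\sigma\cap\beta=\nu\cap\sigma\cap\gamma,\qquad \nu\vee\beta=\nu\vee\gamma. \tag{6}$$

In particular, $\beta$ and $\gamma$ agree on pairs of terms of $Z\supseteq D$ with equal content. By symmetry, it suffices to prove $\beta\subseteq\gamma$.

Put $C=Z\cup D_\beta$. This set is invariant under renaming. By (3) and Lemma 1, a non-trivial identity in $\nu$ or $\beta$ with a side outside $C$ is permutational, and so has both sides outside $C$. Hence $C$ is exactly the $(\nu\vee\beta)$-class containing $Z$. The same argument for $\gamma$, together with (6), gives $C=Z\cup D_\gamma$.

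Thus $C\setminus Z\subseteq D_\beta\cap D_\gamma$. By Lemma 6, every term of $C$ is $(\beta\cap\gamma)$-related to a term of $Z$ with the same content.

We first show that $\beta\cap\sigma\subseteq\gamma$. Let $u\mathrel\beta v$, where $u\ne v$ have equal content.

- Suppose that $u\in C$. Then $v\in C$. Replace $u$ and $v$ by terms of $Z$ as above. Then (6) gives $u\mathrel\gamma v$.
- Suppose that $u\notin C$. Then $u\approx v$ is permutational. If $|u|\ge m$, it lies in $\nu$, and (6) gives $u\mathrel\gamma v$. Let $|u|<m$. The $(\nu\vee\gamma)$-class of $u$ avoids $C$, so it consists of rearrangements of $u$, on which $\nu$ is trivial. It is therefore a single $\gamma$-class, and by (6) it contains $v$.

If $\beta\subseteq\sigma$, we are done. Otherwise, by Lemma 2, it suffices to check that $\gamma\not\subseteq\sigma$. If $\alpha=\nu\cap\sigma$, this follows from $\beta\subseteq\alpha\vee\gamma$. If $\alpha=\nu$, take $(s,t)\in\beta\setminus\sigma$ and a letter $x\notin\operatorname{con}(st)$. Then $(sx^3,tx^3)$ lies in $\alpha\cap\beta\subseteq\gamma$ but not in $\sigma$. This completes the proof of the Theorem. ∎
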